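\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[A small ball in a 3D perfect fluid]{Derivation of the lift force on a small rigid ball in a 3D incompressible Euler flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a rigid ball of radius $\ep$ and fixed density that moves freely in a smooth three-dimensional Euler flow. We derive the force law of Auton, Hunt, and Prud'homme from the nonlinear Euler--Newton system, on a time interval of length $c\ep\log(1/\ep)$. The lift coefficient is a universal function of the number of radii traveled through the fluid. It starts at $3/4$ and converges to Auton's value $1/2$. If the ball slips through a rotational region, the vorticity reaches a negative power of $\ep$ by the end of this interval. If instead the ball avoids the vorticity, or is neutrally buoyant and released with the velocity of the fluid, we obtain a lifespan independent of $\ep$ and prove the zero-radius limit with the rate $\ep$.
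\end{abstract}

\maketitle

\section{Introduction}

We consider a homogeneous rigid ball, with center $h(t)$, radius $\ep$, and density $\kappa>0$, in a perfect fluid of unit density that fills the rest of $\R^3$. The motion is described by
\begin{align}
\begin{split}
&\p_t u+u\cdot\na u+\na p=0,\quad \div u=0\qquad\text{for } |x-h(t)|>\ep,\\
&u\cdot n=\dot h\cdot n\qquad\text{for } |x-h(t)|=\ep,\\
&\kappa\ep^3|B|\,\ddot h=-\int_{|x-h(t)|=\ep}p\,n\dd\sigma,
\end{split}
\label{EN}
\end{align}
where $n=(x-h)/\ep$ and $|B|=4\pi/3$. The pressure exerts no torque on a ball, so its spin plays no role. Let $\bar u$ be the flow in the absence of the ball. The classical prediction for small $\ep$ is
\begin{equation}
\Big(\kappa+\frac12\Big)\ddot h=\frac32\,D_t\bar u+\frac12\,(\bar u-\dot h)\times\bar\omega,
\label{AHP}
\end{equation}
where $D_t\bar u=\p_t\bar u+\bar u\cdot\na\bar u$ and $\bar\omega=\curl\bar u$ are evaluated at $(h(t),t)$. The last term is the lift.

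The force in an irrotational stream goes back to Taylor~\cite{T}. Lighthill~\cite{L} used the drift of fluid particles, studied by Darwin~\cite{D}, to describe how a sphere distorts a weak ambient vorticity. On this basis Auton~\cite{A} found the lift coefficient $1/2$, and Auton, Hunt, and Prud'homme~\cite{AHP} arrived at \eqref{AHP}. Legendre and Magnaudet~\cite{LM} showed that the coefficient equals $3/4$ before the vorticity has been distorted. The law \eqref{AHP} is a standard ingredient of models for bubbly flows; see the review~\cite{ME}. Its derivation is formal. It linearizes the equations around the potential flow and assumes that the linearized flow has become steady. The resulting vorticity is unbounded near the sphere and near the downstream axis, so it is not a small perturbation in any class of classical solutions.

The rigorous theory of small bodies in a perfect fluid is mostly two-dimensional. A fixed obstacle was treated in \cite{ILN1} and moving bodies in \cite{GLS1,GLS2,GMS}; see the survey~\cite{S}. There the limit is governed by the circulation around the body, which has no analogue for a ball in $\R^3$. In three dimensions, Glass, Meyer, and Sueur~\cite{GMeS} studied a massive loop that shrinks to a curve and carries a fixed circulation. For a body that shrinks to a point, the three-dimensional results known to us concern viscous fluids~\cite{HI,HS}. The Euler equations are reached in \cite{ILN2,Y} by a joint limit in which the radius is at most a small multiple of the viscosity. These works describe the fluid, but they give no equation of motion for an inviscid particle of fixed density.

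In this paper we derive the force in \eqref{AHP} from \eqref{EN}, for an arbitrary smooth ambient flow and with no symmetry assumption. To our knowledge, this is the first proof of the lift law for solutions of the nonlinear system. There are two obstacles. First, the velocity gradient near the ball is of size $\ep^{-1}$, so the standard theory gives a lifespan of order $\ep$. On that time scale the coefficient $1/2$ has not yet been reached. Second, the force is not a function of the current state of the ball. It depends on the whole history of the vorticity, and one has to show that this memory converges while the vorticity itself grows exponentially.

\subsection{The equations in the frame of the ball}

Throughout, $(\bar u,\bar p)$ is a solution of the Euler equations in $\R^3\times[0,T]$ such that $\bar u\in C([0,T];H^k)$ for every $k$. Given $\ell_0\in\R^3$, we prescribe
\begin{equation}
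h(0)=0,\qquad \dot h(0)=\ell_0,\qquad u(0)=\bar u(0)+\na\chi_0,
\label{IC}
\end{equation}
where $\chi_0$ is the decaying harmonic function in $\{|x|>\ep\}$ for which the boundary condition holds. Thus the initial vorticity is the ambient one. We write
\[
U(t)=\bar u(h(t),t)-\dot h(t),\qquad \Omega(t)=\bar\omega(h(t),t),\qquad A(t)=(\p_{x_j}\bar u_i(h(t),t))_{ij},
\]
and $U_0=U(0)$, $\Omega_0=\Omega(0)$. The vorticity of the fluid in the original variables is denoted by $\omega$.

We mostly work in the variables $y=(x-h(t))/\ep$ and $\tau=t/\ep$, without rescaling the velocity or the pressure. The fluid then occupies $\F=\{|y|>1\}$, with boundary $S$. We set $R=|y|$ and $n=y/R$. A prime denotes $\mathrm{d}/\mathrm{d}\tau$, while a dot still denotes $\mathrm{d}/\mathrm{d}t$. Unless stated otherwise, derivatives, norms, and integrals refer to $y\in\F$. In particular $\curl\bar u=\ep\bar\omega$. Let
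\[
w=u-\bar u,\qquad b=u-\dot h,\qquad \eta=\curl w .
\]
Then $\div w=\div b=0$, and $b\cdot n=0$ on $S$. Subtracting the equations for $u$ and $\bar u$ gives
\begin{equation}
\p_\tau w+b\cdot\na w+w\cdot\na\bar u+\na(p-\bar p)=0,
\label{W1}
\end{equation}
or, with a suitable function $\Pi$,
\begin{equation}
\p_\tau w+\eta\times b+\ep\,\bar\omega\times w+\na\Pi=0 .
\label{W2}
\end{equation}
For $\nu\in\R^3$, the potential flow past $S$ with velocity $\nu$ at infinity is
\begin{equation}
V_\nu=\nu+d_\nu,\qquad d_\nu=\na\Big(\frac{\nu\cdot y}{2R^3}\Big)=\frac{\nu-3(\nu\cdot n)n}{2R^3}.
\label{DIP}
\end{equation}
We expect $w$ to be close to $d_U$, and so we set $z=w-d_U$. This field satisfies
\begin{equation}
z\cdot n=-(\bar u-\bar u|_{y=0})\cdot n=-\ep\,n\cdot An+O(\ep^2)\qquad\text{on } S.
\label{ZBC}
\end{equation}
We use the bracket $[Y,Z]=Y\cdot\na Z-Z\cdot\na Y$. If $Y$ and $Z$ are divergence-free and tangent to $S$, then so is $[Y,Z]=-\curl(Y\times Z)$.

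\subsection{The main results}

The first theorem applies to every ambient flow and every initial velocity of the ball.

\begin{thm}[The lift law]\label{T1}
There is a function $C_L\in C^1([0,\infty))$, independent of all the data, with
\begin{equation}
C_L(0)=\frac34,\qquad \Big|C_L(s)-\frac12\Big|\le\frac{C}{(1+s)^2},
\label{CL}
\end{equation}
that has the following property. Given $\bar u$ and $\ell_0$, there exist $c,C,\ep_0>0$ such that, for all $\ep\le\ep_0$ and $\kappa>0$, the solution of \eqref{EN}, \eqref{IC} is smooth on $[0,T_\ep]$, where $T_\ep=c\,\ep\log(1/\ep)$, and
\begin{equation}
\Big|\Big(\kappa+\frac12\Big)\ddot h-\frac32D_t\bar u(h,t)-C_L\Big(\frac{|U_0|t}{\ep}\Big)\,U\times\Omega\Big|
\le C\ep\,e^{Ct/\ep}\le C\ep^{1/2}
\label{MAIN}
\end{equation}
for $t\in[0,T_\ep]$. If $U_0\ne0$ and $\Omega_0\neq0$, then also
\begin{equation}
\|\omega(t)\|_{L^\infty}\ge\frac12|\Omega_0|\exp\Big(\frac{3|U_0|t}{2\ep}\Big),\qquad t\in[0,T_\ep].
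\label{GROW}
\end{equation}
\end{thm}

When $U_0\neq0$, it follows that \eqref{AHP} holds on $[T_\ep/2,T_\ep]$ with an error $O(|\log\ep|^{-2})$. The constants do not depend on $\kappa$, so the theorem covers arbitrarily light balls, which model bubbles. The function $C_L$ is given by the explicit integral \eqref{HDEF} below.

By \eqref{GROW}, a ball that slips through a rotational region admits no bound on the vorticity that is uniform in $\ep$, on any fixed time interval. The second theorem treats two situations in which this amplification is absent.

\begin{thm}[The zero-radius limit]\label{T2}
Let $h_*$ solve \eqref{AHP} with $h_*(0)=0$ and $\dot h_*(0)=\ell_0$. Assume one of the following.
\begin{enumerate}
\item[(i)] $\bar\omega(0)$ has compact support, and $h_*(t)\notin\supp\bar\omega(t)$ for all $t\in[0,T]$.
\item[(ii)] $\kappa=1$ and $U_0=0$.
\end{enumerate}
Then there is $T_0\in(0,T]$, with $T_0=T$ in case {\rm(i)}, such that for all small $\ep$ the solution of \eqref{EN}, \eqref{IC} is smooth on $[0,T_0]$ and
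\[
\|h-h_*\|_{C^2([0,T_0])}\le C\ep,\qquad \sup_{[0,T_0]}\|u-\bar u\|_{L^2(|x-h|>\ep)}\le C\ep^{3/2},\qquad \sup_{[0,T_0]}\|\omega\|_{L^\infty}\le C .
\]
The constants $T_0$ and $C$ do not depend on $\ep$.
\end{thm}

We stress what is not proved here. The lift vanishes along $h_*$ in both cases of Theorem~\ref{T2}. When it does not vanish, we establish the law during a passage through $c|U_0|\log(1/\ep)$ radii of fluid, but not on a fixed time interval. We do not know whether the solution remains smooth on such an interval.

For fixed $\ep$ we rely on the following result of Rosier and Rosier~\cite{RR}; see also~\cite{WZ}.

\begin{lemma}[Local existence]\label{L1}
Fix $\ep,\kappa>0$. The problem \eqref{EN}, \eqref{IC} has a unique solution on a maximal interval $[0,T_{\max})$ such that $h\in C^2$ and, in the frame of the ball, $u\in C^1([0,T_{\max});H^k)$ for every $k$. If $T_{\max}<\infty$, then $\|u\|_{H^3}+|\dot h|$ is unbounded on $[0,T_{\max})$.
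\end{lemma}

\subsection{Sketch of the proof}

A div-curl estimate shows that $\|z\|_{H^3}\lec\ep e^{C\tau}$, which gives the lifespan (Steps~1 and~3). To compute the force, we test \eqref{W1} against $d_\nu$, following Kirchhoff and Howe~\cite{H}. This produces explicit terms with the lift coefficient $3/4$, together with one unknown integral of $w$ against a Lie bracket of two potential flows (Step~2).

The unknown integral is evaluated by the Cauchy--Weber formula. This formula solves the Euler equations linearized around a potential flow, as in \cite{L,G}. We use it in dual form, by transporting the test field instead of the vorticity. Since the test field is a bracket, the time integral can be carried out exactly (Step~4).

It remains to find the large-time limit of a single integral along the potential flow (Step~5). The derivative of this flow grows exponentially. However, its action on fields that are \emph{tangent} to the sphere has a majorant that is integrable and independent of time. In streamline coordinates the drift of Darwin and Lighthill then cancels against a conditionally convergent term, and what is left is elementary.

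\section{Proof of Theorem~\ref{T1}}

In this section the implicit constants depend only on $\bar u$ and on a bound for $|\dot h|$. We note that $|\na^k\bar u|\le C_k\ep^k$ for every $k$.\\

\noindent\texttt{Step~1.} We estimate $z$.\\

Let $\PP$ be the orthogonal projection of $L^2(\F)$ onto the divergence-free fields tangent to $S$, and set $E=\|\PP w\|_{L^2}+\|\eta\|_{H^2}$. By \eqref{IC}, we have $E(0)=0$. We claim that
\begin{equation}
\|z\|_{H^3}\lec E+\ep,\qquad E'\lec(\ep+\|w\|_{H^3})E+\ep\|w\|_{H^3}.
\label{EST}
\end{equation}
Since $d_U$ is a gradient, $\PP z=\PP w$. The field $z-\PP z$ is the gradient of a harmonic function with the Neumann data \eqref{ZBC}, so its $H^3$ norm is $O(\ep)$. The div-curl inequality of \cite{BB}, combined with a cutoff, gives $\|\PP w\|_{H^3}\lec E$. This proves the first inequality.

For the second, put $v=\PP w$, so that $\eta=\curl v$. Both $v$ and $b$ are divergence-free and tangent to $S$, whence $\int(\eta\times b)\cdot v=\int(v\cdot\na b)\cdot v$. Testing \eqref{W2} with $v$, we obtain
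\[
\|v\|_{L^2}'\lec\|\na b\|_{L^\infty}\|v\|_{L^2}+\ep\|w\|_{L^2}.
\]
The curl of \eqref{W2} reads
\[
\p_\tau\eta+b\cdot\na\eta-\eta\cdot\na b=\ep\,(\bar\omega\cdot\na w-w\cdot\na\bar\omega).
\]
The $H^2$ energy estimate for this equation has no boundary term, because $b\cdot n=0$. Since $\na b=\na\bar u+\na w$, it gives $\|\eta\|_{H^2}'\lec(\ep+\|w\|_{H^3})\|\eta\|_{H^2}+\ep\|w\|_{H^3}$, and \eqref{EST} follows.\\

\noindent\texttt{Step~2.} We show in Section~\ref{S2} that
\begin{equation}
\Big(\kappa+\frac12\Big)\ddot h=\frac32D_t\bar u(h,t)+\frac34\,U\times\Omega-\frac{J}{\ep|B|}+O\big(\ep+\ep^{-1}\|z\|_{H^3}^2\big),
\label{FORCE}
\end{equation}
where the vector $J$ is defined by
\begin{equation}
J\cdot\nu=\int w\cdot[V_U,V_\nu],\qquad \nu\in\R^3 .
\label{JDEF}
\end{equation}
The bracket is divergence-free, tangent to $S$, and bounded by $C|U||\nu|R^{-4}$. It is therefore orthogonal to gradients, and we may replace $w$ by $z$ in \eqref{JDEF}. In particular,
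\begin{equation}
|J|\lec|U|\,\|z\|_{L^2}.
\label{JB}
\end{equation}

\noindent\texttt{Step~3.} We show that the solution exists on $[0,T_\ep]$.\\

Suppose that $\|z\|_{H^3}\le1$ and $|\dot h-\ell_0|\le1$ up to some time. Then $\|w\|_{H^3}\lec1$, and \eqref{EST} gives $\|z\|_{H^3}\lec\ep e^{C\tau}$. By \eqref{FORCE} and \eqref{JB}, we have $|(\dot h)'|=\ep|\ddot h|\lec\ep+\|z\|_{H^3}$. Hence
\begin{equation}
\|z\|_{H^3}+|\dot h-\ell_0|+|U-U_0|+|\Omega-\Omega_0|\lec\ep e^{C\tau}.
\label{BOOT}
\end{equation}
If $c$ is small, the right-hand side is at most $\ep^{1/2}$ for $\tau\le c\log(1/\ep)$. A continuity argument and Lemma~\ref{L1} show that the solution exists and satisfies \eqref{BOOT} on this interval. We decrease $c$ below without further mention.\\

\noindent\texttt{Step~4.} We identify the memory term.\\

If $X_t$ is the flow of a vector field $V$, we write $X_t^*Z=(\na X_t)^{-1}Z\circ X_t$, and recall that
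\begin{equation}
\p_tX_t^*Z=X_t^*[V,Z]=[V,X_t^*Z].
\label{LIE}
\end{equation}
With $X_t$ the flow of $V_{e_3}$, define
\begin{equation}
H(t)=\frac1{|B|}\int(e_2\times d_{e_3})\cdot\big(X_t^*V_{e_1}-V_{e_1}\big)\dd y,\qquad C_L=\frac34-H .
\label{HDEF}
\end{equation}
We show in Section~\ref{S4} that
\begin{equation}
\frac{J}{\ep|B|}=H(|U_0|\tau)\,U_0\times\Omega_0+O(\ep e^{C\tau}).
\label{MEM}
\end{equation}

\noindent\texttt{Step~5.} We show in Section~\ref{S5} that
\begin{equation}
\Big|H(t)-\frac14\Big|\lec(1+t)^{-2}.
\label{HLIM}
\end{equation}
Since $H(0)=0$, this gives \eqref{CL}. Substituting \eqref{BOOT} and \eqref{MEM} in \eqref{FORCE} proves \eqref{MAIN}.\\

\noindent\texttt{Step~6.} We prove \eqref{GROW}.\\

The field $V=V_{U_0}$ vanishes at the points $y_\pm=\pm U_0/|U_0|$, where
\[
\na V(y_\pm)=\pm\tfrac32|U_0|\,(3n\otimes n-I).
\]
By \eqref{BOOT}, the difference $b-V$ is $O(\ep e^{C\tau})$ in $C^1(\{1\le R\le2\})$. Hence the trajectory $Y_\pm$ of $b$ that starts at $y_\pm$ stays within distance $C\ep e^{C\tau}$ of this point, and $\na b(Y_\pm)=\na V(y_\pm)+O(\ep e^{C\tau})$. Along $Y_\pm$ we have $\omega'=\omega\cdot\na b$, with initial value $\Omega_0+O(\ep)$. Gronwall's inequality yields
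\[
\omega(Y_\pm(\tau),\tau)=e^{\tau\na V(y_\pm)}\Omega_0+O(\ep e^{C\tau}).
\]
The component of $\Omega_0$ orthogonal to $U_0$ is multiplied by $e^{3|U_0|\tau/2}$ at $y_-$. The parallel component is multiplied by $e^{3|U_0|\tau}$ at $y_+$. One of the two has length at least $|\Omega_0|/\sqrt2$, and \eqref{GROW} follows for small $\ep$.\\

It remains to prove Steps~2, 4, and~5.

\subsection{Proof of Step~2}\label{S2}

Here we prove \eqref{FORCE}. Fix a unit vector $\nu$, and write $\mathcal R$ for any term bounded by $C(\ep^2+\|z\|_{H^3}^2)$. Newton's law reads $\kappa\ep|B|\,\ddot h=-\int_Sp\,n$. The ambient pressure contributes
\[
-\int_S\bar p\,n=-\int_{R<1}\na\bar p=\ep|B|\,D_t\bar u(h,t)+O(\ep^2).
\]
Since $d_\nu\in L^2$ is divergence-free and $d_\nu\cdot n=-\nu\cdot n$ on $S$, equation \eqref{W1} gives
\begin{align*}
-\int_S(p-\bar p)\,n\cdot\nu&=-\int\na(p-\bar p)\cdot d_\nu\\
&=\int\p_\tau w\cdot d_\nu+\int(w\cdot\na\bar u)\cdot d_\nu+\int(b\cdot\na w)\cdot d_\nu=I_1+I_2+I_3.
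\end{align*}
Let $\Sigma=(A+A^T)/2$, and let $\langle\cdot\rangle$ be the average over $S$. As $A$ has zero trace,
\begin{equation}
\langle n\otimes n\rangle=\tfrac13I,\qquad\langle n\cdot An\rangle=0,\qquad\langle(n\cdot An)\,n\otimes n\rangle=\tfrac2{15}\Sigma .
\label{AVG}
\end{equation}
We also use that $\int_Sf=3|B|\langle f\rangle$ and $\int R^{-6}f(n)\dd y=|B|\langle f\rangle$.

On $S$, the potential of $d_\nu$ equals $\nu\cdot n/2$, and $\p_\tau w\cdot n=-U'\cdot n+O(\ep^2)$. Moreover,
\begin{equation}
U'=\ep\,(D_t\bar u(h,t)-AU-\ddot h).
\label{UP}
\end{equation}
Integrating by parts, we find
\[
I_1=\tfrac12\ep|B|\,(D_t\bar u(h,t)-AU-\ddot h)\cdot\nu+\mathcal R .
\]
Next, $\na\bar u=\ep A+O(\ep^2R)$, so \eqref{DIP} and \eqref{AVG} give
\[
I_2=\ep\int Ad_U\cdot d_\nu+\mathcal R=\ep|B|\,\nu\cdot\big(\tfrac3{10}\Sigma-\tfrac14A\big)U+\mathcal R .
\]
For $I_3$ we integrate by parts and insert $w=d_U+z$ and $b=V_U+\ep Ay+z+O(\ep^2R^2)$. The matrix $\na d_\nu$ is symmetric and of size $R^{-4}$. Therefore
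\begin{align*}
I_3&=-\int w\cdot(b\cdot\na d_\nu)\\
&=-\int d_U\cdot(V_U\cdot\na d_\nu)-\ep\int d_U\cdot(Ay\cdot\na d_\nu)-\int z\cdot\big((V_U+d_U)\cdot\na d_\nu\big)+\mathcal R\\
&=I_{31}+I_{32}+I_{33}+\mathcal R .
\end{align*}
The integrand of $I_{31}$ is odd in $y$, so $I_{31}=0$. For $I_{32}$ we compute
\[
2R^3\,Ay\cdot\na d_\nu=-3(n\cdot An)\nu-3(\nu\cdot An)n-3(\nu\cdot n)An+15(n\cdot An)(\nu\cdot n)n .
\]
This vector has zero average, and its normal component is $9(n\cdot An)(\nu\cdot n)-3\nu\cdot An$. By \eqref{DIP} and \eqref{AVG},
\[
I_{32}=\ep|B|\,\nu\cdot\big(\tfrac9{10}\Sigma-\tfrac34A\big)U .
\]
For $I_{33}$ we use the identity
\[
(V_U+d_U)\cdot\na d_\nu=[V_U,V_\nu]+\na(d_U\cdot V_\nu),
\]
which holds because $d_U$ and $d_\nu$ are gradients. On $S$ we have $d_U\cdot V_\nu=\frac34\big(U\cdot\nu-(U\cdot n)(\nu\cdot n)\big)$. Together with \eqref{ZBC}, this gives
\[
I_{33}=-J\cdot\nu+\int_S(z\cdot n)\,d_U\cdot V_\nu=-J\cdot\nu+\tfrac3{10}\ep|B|\,\nu\cdot\Sigma U+\mathcal R .
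\]
The terms containing $A$ and $\Sigma$ add up to $\frac32\ep|B|\,\nu\cdot(\Sigma-A)U$. Since $(\Sigma-A)U=\frac12U\times\Omega$, we obtain \eqref{FORCE} after dividing by $\ep|B|$.

\subsection{Proof of Step~4}\label{S4}

Here we prove \eqref{MEM}. In this subsection $X_t$ is the flow of $V=V_{U_0}$. Fix $\tau$ and a unit vector $\nu$, and let
\[
Z(s)=X_{\tau-s}^*[V,V_\nu],\qquad 0\le s\le\tau .
\]
The flow preserves the volume and the sphere, so $Z(s)$ is divergence-free and tangent to $S$. From $|X_t(y)-y|\le Ct$ and $|(\na X_t)^{-1}|\le e^{Ct}$ we get $|Z(s)|\lec e^{C\tau}R^{-4}$. The same bound holds for $\na Z$.

By \eqref{LIE}, we have $\p_sZ=\curl(V\times Z)$. On $S$ the vector $V\times Z$ is normal, so no boundary term appears in
\[
\int w\cdot\p_sZ=\int\eta\cdot(V\times Z)=\int(\eta\times V)\cdot Z .
\]
Combining this with \eqref{W2}, we obtain the dual form of the Cauchy--Weber formula,
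\begin{equation}
\frac{\mathrm d}{\mathrm ds}\int w\cdot Z=-\int\big(\eta\times(b-V)\big)\cdot Z-\ep\int(\bar\omega\times w)\cdot Z .
\label{DUAL}
\end{equation}
By \eqref{BOOT}, for $s\le\tau$ we have
\[
\|\eta\|_{L^2}+\|w-d_{U_0}\|_{L^2}\lec\ep e^{C\tau},\qquad |b-V|+|\bar\omega-\Omega_0|\lec\ep e^{C\tau}R .
\]
Since $R^{-3}\in L^2(\F)$, the right-hand side of \eqref{DUAL} equals $-\ep\int(\Omega_0\times d_{U_0})\cdot Z+O(\ep^2e^{C\tau})$. Now $w(0)$ is a gradient, and $\int_0^\tau Z(s)\dd s=X_\tau^*V_\nu-V_\nu$ by \eqref{LIE}. Integrating \eqref{DUAL} therefore gives
\begin{equation}
\int w(\tau)\cdot[V,V_\nu]=-\ep\int(\Omega_0\times d_{U_0})\cdot(X_\tau^*V_\nu-V_\nu)+O(\ep^2e^{C\tau}).
\label{MEM2}
\end{equation}
The left-hand side differs from $J\cdot\nu$ by $\int z\cdot[V_{U-U_0},V_\nu]=O(\ep^2e^{C\tau})$.

If $U_0=0$, we are done. Otherwise, a rotation and a rescaling of time reduce the integral on the right to the case $U_0=e_3$. It is a bilinear form in $(\Omega_0,\nu)$. This form is invariant under the orthogonal maps that fix $e_3$, provided $\Omega_0$ transforms as an axial vector. Rotations leave only combinations of $(\Omega_0\times e_3)\cdot\nu$, $\Omega_0\cdot\nu$, and $(\Omega_0\cdot e_3)(\nu\cdot e_3)$, and reflections exclude the last two. Evaluating at $(e_2,e_1)$, we see that the integral in \eqref{MEM2} equals $|B|\,H(|U_0|\tau)\,(\Omega_0\times U_0)\cdot\nu$. This proves \eqref{MEM}.

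\subsection{Proof of Step~5}\label{S5}

Here we prove \eqref{HLIM}. From now on $V=V_{e_3}$ and $X_t$ is its flow. We write
\[
d_{e_3}=(m_1,m_2,m_3),\qquad \gamma=e_2\times d_{e_3}=(m_3,0,-m_1),\qquad Z=[V,V_{e_1}],
\]
so that $|B|\,\p_tH=\int\gamma\cdot X_t^*Z$. All constants in this subsection are absolute.

\subsubsection{Streamline coordinates}

Let $\theta$ be the angle between $y$ and $e_3$, let $\phi$ be the azimuth, and let $r=R\sin\theta$. The spherical components of $V$ are
\begin{equation}
V_R=(1-R^{-3})\cos\theta,\qquad V_\theta=-\big(1+\tfrac12R^{-3}\big)\sin\theta,
\label{VS}
\end{equation}
and $V\cdot e_3\ge1-R^{-3}$. The Stokes stream function is $\rho^2/2$, where
\[
a=(1-R^{-3})^{1/2}(y_1,y_2),\qquad \rho=|a| .
\]
Thus $a$ is constant along trajectories, $|\na\rho|=r|V|/\rho$, and $\rho\le r\le2+2\rho$. Each trajectory with $\rho>0$ crosses the plane $\{y_3=0\}$ exactly once. Let $s$ be the time measured from this crossing. Then $(a,s)\in(\R^2\setminus\{0\})\times\R$ are coordinates on $\F$ minus the axis. In these coordinates $\dd y=\dd a\dd s$, and $X_t$ is the shift $s\mapsto s+t$.

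Set $\Lambda=1+\log(1+1/\rho)$. We claim that
\begin{equation}
R(a,s)\gtrsim\frac{1+\rho+|s|}{\Lambda},\qquad\int_\R R^{-3}\dd s\lec\Lambda .
\label{RLOW}
\end{equation}
By \eqref{VS}, the radius $R$ increases with $|s|$. While $R\le2$, we have $\p_s\operatorname{artanh}(\cos\theta)\ge1/2$ and $\sin\theta\ge\rho/2$. The second inequality gives $|\operatorname{artanh}(\cos\theta)|\le\log(4/\rho)$, so $R\le2$ is possible only for $|s|\lec\Lambda$. For $R\ge2$ we have $\p_sy_3\ge7/8$. Since also $R\ge\max(1,\rho)$, the claim follows.

\subsubsection{A bound for the transported field}

We now show that
\begin{equation}
|X_t^*Z(a,s)|\lec\lambda\,R(a,s+t)^{-4},\qquad\text{where }\lambda=1+\Lambda/\rho .
\label{PULL}
\end{equation}
Because $X_t$ is a shift,
\begin{equation}
X_t^*Z=(Z\cdot\na\rho)\,\p_\rho y+(Z\cdot\na\phi)\,\p_\phi y+(Z\cdot\na s)\,V,
\label{COMP}
\end{equation}
where the scalar coefficients are evaluated at $(a,s+t)$ and the vectors at $(a,s)$.

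The field $Z$ is smooth, of size $R^{-4}$, and tangent to $S$. Hence $|Z\cdot n|\lec R^{-4}(1-R^{-3})$. This compensates for the singular term in
\[
\na\rho=(1-R^{-3})^{1/2}\na r+\frac{3r}{2R^4}(1-R^{-3})^{-1/2}n,
\]
and gives $|Z\cdot\na\rho|\lec R^{-4}$. Also, $|Z\cdot\na\phi|\lec R^{-4}/\rho$ and $|\p_\phi y|\le2+2\rho$.

For the remaining factors, write
\[
\p_\rho y=N+\mu V,\qquad N=\frac{\na\rho}{|\na\rho|^2},\qquad\text{so that}\qquad\na s=\frac V{|V|^2}-\mu\na\rho .
\]
By \eqref{VS}, we have $|V|\ge\max(1-R^{-3},\sin\theta)$. Therefore
\[
|N|=\frac{\rho}{r|V|}\le\frac1{|V|}\lec1+\frac1\rho,\qquad |V|^2\ge(1-R^{-3})\sin\theta=\frac{\rho^2}{rR}.
\]
We differentiate $\mu|V|^2=V\cdot\p_\rho y$ in $s$ and use the symmetry of $\na V$. This gives $|V|^2\p_s\mu=2(V\cdot\na V)\cdot N$, and so
\[
|\p_s\mu|\lec R^{-4}\frac{\rho}{r|V|^2}\le\frac{R^{-3}}{\rho}.
\]
At $s=0$ the vector $V$ is vertical and $\p_\rho y$ is horizontal, whence $\mu=0$ there. By \eqref{RLOW}, we get $|\mu|\lec\Lambda/\rho$. Consequently $|\p_\rho y|\lec\lambda$ and $|Z\cdot\na s|\lec\lambda R^{-4}$, and \eqref{PULL} follows from \eqref{COMP}.

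Since $|\gamma|\lec R^{-3}$, the bounds \eqref{RLOW} and \eqref{PULL} yield
\begin{align}
\begin{split}
\int|\gamma|\,|X_t^*Z|\dd y&\lec\int_0^\infty\lambda\Lambda^7\rho\int_\R\frac{\dd s\dd\rho}{(1+\rho+|s|)^3(1+\rho+|s+t|)^4}\\
&\lec\frac1{(1+t)^3}\int_0^\infty\frac{\lambda\Lambda^7\rho}{(1+\rho)^3}\dd\rho\lec\frac1{(1+t)^3}.
\end{split}
\label{DEC}
\end{align}
In the second step we split the inner integral at $s=-t/2$. Thus $H$ has a limit $H(\infty)$, and $|H(t)-H(\infty)|\lec(1+t)^{-2}$.

\subsubsection{The value of the limit}

By \eqref{LIE} and \eqref{PULL}, the limit $W=\lim_{t\to\infty}X_t^*V_{e_1}$ exists at every point with $\rho>0$. By \eqref{DEC},
\begin{equation}
|B|\,H(\infty)=\int_{\R^2}\int_\R\gamma\cdot(W-V_{e_1})\dd s\dd a,
\label{HINF}
\end{equation}
and the integral converges absolutely. Far downstream, $V_{e_1}\to e_1$ and $\na a_j\to e_j$ for $j=1,2$. Expanding $X_t^*V_{e_1}$ in the coordinates $(a,s)$ as in \eqref{COMP}, we conclude that
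\[
W=\p_{a_1}y+\beta(a)V
\]
for some function $\beta$ that does not depend on $s$.

Let $q=y_1-a_1$. Then $|q|\le r-\rho\le R^{-2}$, while $\p_sq=m_1$ and $\p_sy_3=1+m_3$. Since $\gamma\cdot V=-m_1=-\p_sq$, the term with $\beta$ integrates to zero in $s$. Next,
\[
\gamma\cdot\p_{a_1}y=m_3(1+\p_{a_1}q)-\p_sq\,\p_{a_1}y_3 .
\]
We integrate the last term by parts in $s$. This is justified because $\p_{a_1}y$ is bounded in $s$, locally uniformly in $a\neq0$. We obtain
\[
\int_\R\gamma\cdot W\dd s=\int_\R m_3\dd s+\p_{a_1}K,\qquad K(a)=\int_\R q\,m_3\dd s .
\]
The first term on the right is, up to sign, the drift of the particle. It cancels against the first term of $\gamma\cdot V_{e_1}=m_3+\gamma\cdot d_{e_1}$, and so
\[
\int_\R\gamma\cdot(W-V_{e_1})\dd s=\p_{a_1}K-\int_\R\gamma\cdot d_{e_1}\dd s .
\]
By \eqref{RLOW}, we have $|K|\lec\Lambda^5(1+\rho)^{-4}$. Hence the integral of $\p_{a_1}K$ over $\{\rho_1<\rho<\rho_2\}$ tends to zero as $\rho_1\to0$ and $\rho_2\to\infty$. Finally, \eqref{DIP} gives
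\[
\gamma\cdot d_{e_1}=\frac{(1-3n_3^2)(1-3n_1^2)-9n_1^2n_3^2}{4R^6}=\frac{1-3n_1^2-3n_3^2}{4R^6},
\]
whose integral over $\F$ is $-|B|/4$. Thus \eqref{HINF} shows that $H(\infty)=1/4$. This proves \eqref{HLIM} and completes the proof of Theorem~\ref{T1}.

\section{Proof of Theorem~\ref{T2}}

Steps~1 and~2 above hold for as long as $|\dot h|$ is bounded, with no other restriction on time. In each case we use them in a continuity argument on a fixed interval of the original time $t$.

\subsection{A ball that avoids the vorticity}

Assume (i). Choose $\delta>0$ such that $h_*(t)$ is at distance at least $4\delta$ from $\supp\bar\omega(t)$ for all $t\in[0,T]$. Let $\mathcal K(t)$ be the closed $\delta$-neighborhood of this support, and set $\xi=\omega-\bar\omega$. We first work in the variables $(x,t)$, and mark the corresponding norms with a subscript $x$.

Suppose that up to some time
\begin{equation}
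|h-h_*|+|\dot h-\dot h_*|\le\delta,\qquad\|\xi\|_{H^2_x}\le1,
\label{B2}
\end{equation}
and that the trajectories of $u$ and $\bar u$ that start at a common point of $\supp\bar\omega(0)$ stay within distance $\delta$ of each other. By the Cauchy formula, $\xi$ is supported in $\mathcal K(t)$, which is at distance at least $2\delta$ from $h(t)$. Its extension by zero is thus smooth and divergence-free in $\R^3$. Let $g$ be the corresponding Biot--Savart field. Since the support is bounded, $\|g\|_{H^3_x}\lec\|\xi\|_{H^2_x}$. We have
\[
w=g+\na_x\chi,
\]
where $\chi$ is harmonic outside the ball and decays at infinity. Its Neumann data $(\dot h-\bar u-g)\cdot n$ are bounded and have zero mean. By scaling, $|\na_x^k\chi|\lec\ep^3$ for $|x-h|\ge\delta$ and $1\le k\le4$.

Every term of the equation
\[
\p_t\xi+u\cdot\na_x\xi-\xi\cdot\na_xu=\bar\omega\cdot\na_xw-w\cdot\na_x\bar\omega
\]
is supported in $\mathcal K(t)$. Near this set, $w$ agrees with a field whose $H^3_x$ norm is at most $C(\|\xi\|_{H^2_x}+\ep^3)$. The energy estimate and $\xi(0)=0$ then give
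\begin{equation}
\|\xi\|_{H^2_x}+\|g\|_{H^3_x}\lec\ep^3 .
\label{XI}
\end{equation}
In particular $|w|\lec\ep^3$ on $\mathcal K(t)$, so the two families of trajectories stay within distance $C\ep^3$.

We return to the variables $(y,\tau)$. Since $\PP w=\PP g$ and $\eta=\curl g$, the bound \eqref{XI} gives $E\lec\ep^{3/2}$. By \eqref{EST}, it follows that $\|z\|_{H^3}\lec\ep$. In \eqref{JDEF} we may replace $w$ by $g$, and the bracket is integrable, so $|J|\lec\|g\|_{L^\infty}\lec\ep^3$. As $\Omega=0$, the identity \eqref{FORCE} becomes
\[
\Big(\kappa+\frac12\Big)\ddot h=\frac32D_t\bar u(h,t)+O(\ep).
\]
The curve $h_*$ solves the same equation without the error term. Gronwall's inequality gives $\|h-h_*\|_{C^2}\lec\ep$.

For small $\ep$ we have improved \eqref{B2} and the assumption on the trajectories. Since $\|w\|_{H^3}\lec1$, Lemma~\ref{L1} allows us to continue the solution up to $T$. The bound on $\omega$ follows from \eqref{XI}, and $\|u-\bar u\|_{L^2_x}=\ep^{3/2}\|w\|_{L^2}\lec\ep^{3/2}$.

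\subsection{A neutrally buoyant ball}

Assume (ii). Then $h_*$ is the trajectory of $\bar u$ that starts at the origin. Suppose that $|U|+E\le\ep$ up to some time. By \eqref{EST}, we have $\|z\|_{H^3}+\|w\|_{H^3}\lec\ep$ and $E'\lec\ep^2$. By \eqref{JB}, we have $|J|\lec\ep^2$. Since $\kappa=1$, the identity \eqref{FORCE} gives
\begin{equation}
\ddot h=D_t\bar u(h,t)+O(\ep),
\label{NB}
\end{equation}
and then $|U'|\lec\ep^2$ by \eqref{UP}. Both $U$ and $E$ vanish initially, so
\[
|U|+E\le C_0\,\ep^2\tau=C_0\,\ep t,
\]
where $C_0$ depends only on $\bar u$. This improves the assumption for $t\le T_0=\min\{T,(2C_0)^{-1}\}$. By Lemma~\ref{L1}, the solution exists on $[0,T_0]$.

On this interval $\dot h=\bar u(h,t)+O(\ep)$. Together with \eqref{NB}, this gives $\|h-h_*\|_{C^2}\lec\ep$. Finally, $\omega-\bar\omega=\eta/\ep$ is bounded, and $\|u-\bar u\|_{L^2_x}=\ep^{3/2}\|w\|_{L^2}\lec\ep^{5/2}$. The proof of Theorem~\ref{T2} is complete.

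\end{document}
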